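\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{question}[theorem]{\textbf{Question}}
\newtheorem{claim}{\textsc{Claim}}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Poissonian pair correlations and norms]{On the norms for which a sequence has Poissonian Pair Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A sequence on the torus of dimension $d\ge 2$ has Poissonian pair correlations for a given norm if, for every $s>0$, its first $N$ terms contain $(V+o(1))s^dN$ ordered pairs at distance at most $sN^{-1/d}$, where $V$ is the volume of the unit ball.

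We determine all implications between these properties for finitely many norms. In particular, the property for one norm implies it for another only if the two are proportional. This solves a problem of Bera, Das, and Mukhopadhyay in every dimension.
We also find the sets which occur as the set of all $p$ such that a sequence has Poissonian pair correlations for the $\ell^p$ norm. Apart from $[1,\infty]$, they are exactly the closed sets $S\subseteq[1,\infty]$ with $\sum_{p\in S}p^{-\kappa}<\infty$, where $\kappa=\pi/(2\arg(\log(d-1)+\pi i))$.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:introduction}

Fix an integer $d\ge 2$ and a sequence $x=(x_n)$ in $\TT^d=\RR^d/\ZZ^d$. The rescaled differences of its first $N$ terms are recorded by the measure
$$
\mu_{x,N}(E):=\frac1N\#\left\{(i,j,a):\ 1\le i\neq j\le N,\ a\in\ZZ^d,\ N^{1/d}(x_i-x_j+a)\in E\right\}
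$$
on $\RR^d$. Let $\nu$ be a norm on $\RR^d$ with closed unit ball $B_\nu$, and let $\lambda$ be Lebesgue measure. Then $x$ has \emph{Poissonian pair correlations for $\nu$}, in short \emph{$\nu$-PPC}, if
$$
\lim_{N\to\infty}\mu_{x,N}(sB_\nu)=\lambda(sB_\nu)\qquad\text{for every }s>0.
$$
This extends the one-dimensional notion studied by Rudnick and Sarnak \cite{RS}. It was introduced for the maximum norm by Hinrichs, Kaltenb\"ock, Larcher, Stockinger, and Ullrich \cite{HKLSU}, and for the Euclidean norm by Steinerberger \cite{Steinerberger}; Marklof \cite{Marklof} treats Riemannian manifolds. Each of these papers proves that its version implies uniform distribution. Metric and random examples can be found in \cite{BDM1,BDM2,GUWW,HKLSU}.

The equivalence of norms gives no way of passing from one version to another. Bera, Das, and Mukhopadhyay, who prove separate metric theorems for the maximum norm and the Euclidean norm, expected the two notions to differ but had no example \cite[Remark 1]{BDM1}. They later posed the following problem \cite[Open Problem 1]{BDM2}.

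\begin{question}\label{q:norm}
Does the notion of Poissonian pair correlations in dimension $d\ge2$ depend on the norm?
\end{question}

Our first result describes this dependence completely for finite families of norms.

\begin{theorem}\label{thm:finite}
Let $\nu_0,\nu_1,\ldots,\nu_n$ be norms on $\RR^d$, with $n\ge1$. The following are equivalent:
\begin{enumerate}[label={\rm (\alph*)}]
\item every sequence which has $\nu_i$-PPC for $i=1,\ldots,n$ has $\nu_0$-PPC;
\item for all but countably many $z\in\RR$, the function $\nu_0^z$ is a linear combination of $\nu_1^z,\ldots,\nu_n^z$ on $\RR^d\setminus\{0\}$.
\end{enumerate}
In particular, $\nu_1$-PPC implies $\nu_0$-PPC if and only if $\nu_0/\nu_1$ is constant.
\end{theorem}

Thus the answer to Question \ref{q:norm} is affirmative in every dimension, and neither of the definitions in \cite{HKLSU} and \cite{Steinerberger} implies the other. Moreover, no finite family of norms controls all norms. Indeed, for $z\neq0$ the $z$-th powers of the norms $\max(\|y\|_2,c|y_1|)$, $c>1$, are singular on different cones, hence linearly independent. Nontrivial implications do occur: in the plane, the hexagonal norms $\nu_\pm(y):=\max(\|y\|_\infty,|y_1\pm y_2|)$ satisfy $\nu_+^z+\nu_-^z=\|\cdot\|_1^z+\|\cdot\|_\infty^z$.

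Infinite families can be more rigid. We consider the $\ell^p$ norms, and put
$$
S(x):=\{p\in[1,\infty]:\ x\text{ has }\|\cdot\|_p\text{-PPC}\}.
$$
The possible sets $S(x)$ are described by a condition of M\"untz type, whose exponent depends on the dimension. Define
\begin{equation}\label{eq:kappa}
\theta:=\arg\left(\log(d-1)+\pi i\right)\in(0,\pi/2]\qquad\text{and}\qquad\kappa:=\frac{\pi}{2\theta}.
\end{equation}

\begin{theorem}\label{thm:lp}
A set $S\subseteq[1,\infty]$ equals $S(x)$ for some sequence $x$ in $\TT^d$ if and only if either $S=[1,\infty]$, or $S$ is closed in $[1,\infty]$ and
\begin{equation}\label{eq:muntz}
\sum_{p\in S\setminus\{\infty\}}p^{-\kappa}<\infty.
\end{equation}
\end{theorem}

We have $\kappa=1$ for $d=2$, and $\kappa\ge 1.16$ for $d\ge 3$. Therefore a planar sequence with Poissonian pair correlations for all integers $p$, or just for all primes $p$, has them for every $p\in[1,\infty]$. In dimension at least three, there is a sequence which has them for all integers $p$ and for no other finite $p$.

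The examples in both theorems come from one probabilistic construction. Call a measurable function $h:\RR^d\to\RR$ \emph{admissible} if it is even, $h(y)\ll(1+\|y\|_\infty)^{-2d}$, and $\int h=0$. We say that a norm $\nu$ \emph{misses} an integrable function $h$ if $\int_{sB_\nu}h=0$ for all $s>0$.

\begin{theorem}\label{thm:realization}
Let $h_1,h_2,\ldots$ be admissible functions. Then there is a sequence in $\TT^d$ which has $\nu$-PPC for exactly those norms $\nu$ that miss every $h_m$.
\end{theorem}

The closest earlier constructions known to us are those of Hauke and Zafeiropoulos \cite{HZweak,HZinhom}, which separate weak and inhomogeneous variants of the Poissonian property in dimension one. The three theorems are proved in Sections \ref{sec:finite}, \ref{sec:lp}, and \ref{sec:realization}. The last of these sections does not use the other two.

\subsection{Notations.} Both $f\ll g$ and $f=O(g)$ mean that $|f|\le Cg$ for a constant $C$, which may always depend on $d$, and $f\asymp g$ means $f\ll g\ll f$. For $y\in\RR^d$ we write $|y|:=\|y\|_\infty$. Complex powers and logarithms are principal values. The $r$-th Schatten norm of an operator $K$ between Hilbert spaces is denoted by $\|K\|_{\mathcal S_r}$.

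\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

We begin with two reformulations. First, the uniqueness theorem for Fourier transforms, applied to the image of $h\lambda$ under $\log\nu$, gives
\begin{equation}\label{eq:miss}
\nu\text{ misses }h\quad\Longleftrightarrow\quad\int\nu(y)^zh(y)\dd y=0\ \text{ for all }z\in i\RR.
\end{equation}

Second, suppose that $x$ has Poissonian pair correlations for at least one norm. Then the measures $\mu_{x,N}$ are uniformly bounded on each compact set, so every subsequence has a vaguely convergent subsequence. We call the limits the \emph{limit measures} of $x$. Along a subsequence converging to $\mu$ we have
$$
\limsup\mu_{x,N}(sB_\nu)\le\mu(sB_\nu)\le\liminf\mu_{x,N}(s'B_\nu)\qquad\text{for }s<s'.
$$
Consequently, for every norm $\nu$,
\begin{equation}\label{eq:limit}
x\text{ has }\nu\text{-PPC}\ \Longleftrightarrow\ \mu(sB_\nu)=\lambda(sB_\nu)\text{ for all $s>0$ and all limit measures }\mu.
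\end{equation}
In particular, each limit measure satisfies
\begin{equation}\label{eq:growth}
\mu(\{y:|y|\le s\})\ll s^d\qquad\text{for all }s>0.
\end{equation}

The next claim rests on the positive definiteness of pair statistics, which also underlies the equidistribution theorems in \cite{Marklof,Steinerberger}.

\begin{claim}\label{claim:large}
\emph{\textup{(}Large balls do not depend on the norm.\textup{)}}
Let $\mu$ be a limit measure of a sequence with $\nu_1$-PPC. Then $s^{-d}\mu(sB_{\nu_0})\to\lambda(B_{\nu_0})$ as $s\to\infty$.
\end{claim}
\begin{proof}
Let $\psi\in C_c(\RR^d)$, $\psi^*(y):=\overline{\psi(-y)}$, and $f:=\psi*\psi^*$. Apply the Cauchy--Schwarz inequality to $\sum_{i\le N}\sum_{a\in\ZZ^d}\psi(y-N^{1/d}(x_i+a))$ on a period cell, which has volume $N$. For large $N$ it gives $\int f\dd\mu_{x,N}+f(0)\ge\int f\dd\lambda$, and the same inequality follows for $\mu$. After rescaling, the measures $\mu_s(E):=s^{-d}\mu(sE)$ satisfy
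$$
\int f\dd(\mu_s-\lambda)\ge-s^{-d}f(0).
$$

By \eqref{eq:growth}, it is enough to prove that every vague limit point $w$ of $\mu_s-\lambda$, as $s\to\infty$, is zero. Such a $w$ is a positive definite measure with $w(tB_{\nu_1})=0$ and $|w|(tB_{\nu_1})\ll t^d$ for all $t>0$. Take $\psi\ge0$ with integral $1$, and put $\psi_t(y):=t^{-d}\psi(y/t)$. The continuous positive definite function $w*\psi_t*\psi_t^*$ is bounded by its value at $0$, which is $O(1)$ uniformly in $t$. Letting $t\to0$, we see that $w$ has a bounded density.

A bounded positive definite density has a continuous version, whose modulus is largest at $0$; see \cite[Section 3.3]{Folland}. Its value at $0$ is zero because $w(tB_{\nu_1})=0$ for all $t$. Hence $w=0$.
\end{proof}

Let $r\ge 1$ be the largest dimension of the span of $\nu_1^z,\ldots,\nu_n^z$ as $z$ ranges over $\RR$. After reordering these norms, we can choose $a_1,\ldots,a_r\in\RR^d\setminus\{0\}$ such that the entire function
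$$
\Delta(z):=\det\left(\nu_i(a_j)^z\right)_{1\le i,j\le r}
$$
is not identically zero. For real $z$ outside the countable zero set of $\Delta$, the functions $\nu_1^z,\ldots,\nu_r^z$ form a basis of the span. Given a norm $\nu$ and nonzero vectors $y_0,\ldots,y_r$, define
$$
D_\nu(z;y_0,\ldots,y_r):=\det\begin{pmatrix}
\nu(y_0)^z&\cdots&\nu(y_r)^z\\
\nu_1(y_0)^z&\cdots&\nu_1(y_r)^z\\
\vdots&&\vdots\\
\nu_r(y_0)^z&\cdots&\nu_r(y_r)^z
\end{pmatrix}.
$$
By the maximality of $r$ and analyticity in $z$, we have $D_{\nu_i}\equiv0$ for $i=1,\ldots,n$. In the same way, (b) implies $D_{\nu_0}\equiv0$. Conversely, if $D_{\nu_0}\equiv0$, then (b) follows by expanding $D_{\nu_0}(z;y,a_1,\ldots,a_r)$ along the first column.

\begin{claim}\label{claim:implication}
\emph{\textup{(}A linear relation gives an implication.\textup{)}}
Condition (b) implies (a).
\end{claim}
\begin{proof}
The expansion just mentioned is a finite identity
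$$
\sum_{i=0}^r\sum_kc_{i,k}\,(b_{i,k}\nu_i(y))^z=0\qquad(y\neq0,\ z\in\RR),
$$
with constants $c_{i,k}\in\RR$ and $b_{i,k}>0$ such that $\sum_kc_{0,k}b_{0,k}^z=\Delta(z)$. Distinct exponentials are linearly independent. So the identity remains true when the power $u^z$ is replaced by any function of $u>0$, for instance the indicator function of $(0,s]$.

Let $\mu$ be a limit measure of a sequence which has $\nu_i$-PPC for $i=1,\ldots,n$. Integrate the resulting identity against $\mu-\lambda$, which has no mass at $0$. The terms with $i\ge1$ vanish by \eqref{eq:limit}. Hence $\alpha(t):=e^{-dt}(\mu-\lambda)(e^tB_{\nu_0})$ satisfies
$$
\sum_kc_{0,k}b_{0,k}^{-d}\,\alpha(t-\log b_{0,k})=0\qquad(t\in\RR).
$$
The function $\alpha$ is bounded by \eqref{eq:growth}. Its distributional Fourier transform is therefore supported on the discrete set $\{\xi\in\RR:\Delta(-d-i\xi)=0\}$.

Let $\psi$ be a Schwartz function with compactly supported Fourier transform. Then $\alpha*\psi$ is bounded and has finite spectrum, so it is a finite linear combination of functions $e^{i\xi t}$. It tends to $0$ as $t\to+\infty$ by Claim \ref{claim:large}, so it vanishes. Thus $\alpha=0$ almost everywhere, and everywhere by right continuity. Now \eqref{eq:limit} gives $\nu_0$-PPC.
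\end{proof}

\begin{claim}\label{claim:separate}
\emph{\textup{(}A separating function.\textup{)}}
If (b) fails, then some admissible function is missed by $\nu_1,\ldots,\nu_n$ but not by $\nu_0$.
\end{claim}
\begin{proof}
Since $D_{\nu_0}\not\equiv0$, there are $z_0\in\RR$ and a product $Q$ of $r+1$ closed cubes in $\RR^d\setminus\{0\}$ such that $\int_QD_{\nu_0}(z_0;\cdot)\neq0$. Define a signed measure $\sigma$ by
$$
\int f\dd\sigma:=\sum_{\pi}\operatorname{sgn}(\pi)\int_Qf\Bigl(y_{\pi(0)}\prod_{i=1}^r\nu_i(y_{\pi(i)})\Bigr)\dd y_0\cdots\mathrm{d}y_r,
$$
where $\pi$ runs over the permutations of $\{0,\ldots,r\}$. The scalar multiplying $y_{\pi(0)}$ depends only on the other variables, and it lies between two positive constants. Integrating first over $y_{\pi(0)}$, we find that $\sigma$ has a bounded density with compact support in $\RR^d\setminus\{0\}$.

Let $h$ be the even part of this density. By homogeneity, every norm $\nu$ satisfies
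$$
\int\nu(y)^zh(y)\dd y=\int_QD_\nu(z;y_0,\ldots,y_r)\dd y_0\cdots\mathrm{d}y_r.
$$
This entire function of $z$ vanishes identically for $\nu=\nu_1,\ldots,\nu_n$, but not for $\nu=\nu_0$. The choice $\nu=\nu_1$, $z=0$ gives $\int h=0$, and the claim follows from \eqref{eq:miss}.
\end{proof}

If (b) fails, then Claim \ref{claim:separate} and Theorem \ref{thm:realization} yield a sequence violating (a). Together with Claim \ref{claim:implication}, this proves Theorem \ref{thm:finite}.\qed

\section{Proof of Theorem \ref{thm:lp}}\label{sec:lp}

The angle $\theta$ enters because $\log\|y\|_p$ extends holomorphically in $p$, simultaneously for all $y\neq0$, to the sector
$$
\Sigma:=\{p\neq0:\ |\arg p|<\theta\}.
$$
Condition \eqref{eq:muntz} is the Blaschke condition for $\Sigma$, and its necessity follows as in the complex-analytic proof of the M\"untz--Sz\'asz theorem \cite[Theorem 15.26]{Rudin}. For sufficiency, we view the integral in \eqref{eq:miss} as a function of $p$ and prescribe its zeros by solving a Fredholm equation for each $z$. Regularized determinants make the solution holomorphic in $z$, and this gives the decay required of an admissible function.

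For $p\in\Sigma$ and $t\in[0,\infty]^{d-1}$, put
$$
\delta(p):=\theta-|\arg p|\qquad\text{and}\qquad W=W(p,t):=\sum_{i=1}^{d-1}e^{-pt_i},
$$
where a term with $t_i=\infty$ is $0$.

\begin{claim}\label{claim:sector}
\emph{\textup{(}A zero-free sector.\textup{)}}
We have $|c+W(p,t)|\gg\delta(p)$, uniformly in $c\ge1$, $p\in\Sigma$, and $t$.
\end{claim}
\begin{proof}
By conjugation we may assume that $\omega:=\arg p>0$, the case $\omega=0$ being trivial. Let $a:=\tan\omega$. Each term of $W$ has the form $e^{-(1+ia)u}$ with $u\in[0,\infty]$, and its real part can be negative only if $u>\pi/(2a)$. So $\Re W\ge-1/2$ whenever $a\le a_0$, for a suitable $a_0=a_0(d)>0$.

For $a>a_0$, consider the real linear functional $L(\zeta):=\Im(\zeta/(1+ia))$. The derivative of $u\mapsto L(e^{-(1+ia)u})$ is $e^{-u}\sin(au)$. This function is therefore largest at $u=\pi/a$, where it equals $e^{-\pi/a}L(-1)$. Since $L(-1)=a/(1+a^2)$ and $d-1=e^{\pi\cot\theta}$, we obtain
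$$
|c+W|\ge\sqrt{1+a^2}\,L(-c-W)\ge\left(1-e^{-\pi(\cot\omega-\cot\theta)}\right)\sin\omega.
$$
The claim follows because $\cot\omega-\cot\theta\ge\delta(p)$ and $\sin\omega\gg1$.
\end{proof}

Hence $\varphi_p(t):=p^{-1}\log(1+W(p,t))$ is holomorphic in $p\in\Sigma$, and
\begin{equation}\label{eq:phi}
\varphi_p(t)\ll|p|^{-1}\log(2+1/\delta(p)).
\end{equation}
Set $\varphi_\infty:=0$. If the absolute values of the coordinates of $y\neq0$ are, in some order, $e^v,e^{v-t_1},\ldots,e^{v-t_{d-1}}$, then
\begin{equation}\label{eq:lognorm}
\log\|y\|_p=v+\varphi_p(t)\qquad(1\le p\le\infty).
\end{equation}

\begin{claim}\label{claim:necessity}
\emph{\textup{(}Necessity.\textup{)}}
The set $S=S(x)$ is closed. If it violates \eqref{eq:muntz}, then $S=[1,\infty]$.
\end{claim}
\begin{proof}
Closedness follows from the inequalities $\|y\|_q\le\|y\|_p\le d^{1/p-1/q}\|y\|_q$ for $p\le q$.

Suppose that \eqref{eq:muntz} fails, and let $\mu$ be a limit measure of $x$. On $\Sigma+1/2$ we have $|p|\ge1/2$ and $\delta(p)\gg1/|p|$, so $\varphi_p(t)$ is bounded there by \eqref{eq:phi}. Fix $c\in\RR$. By \eqref{eq:growth}, the function
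$$
\Phi_c(p):=\int_{y\neq0}\exp\left(-(v+\varphi_p(t)-c)^2\right)\dd(\mu-\lambda)(y)
$$
is bounded and holomorphic on $\Sigma+1/2$. It vanishes on $S\setminus\{\infty\}$ by \eqref{eq:limit} and \eqref{eq:lognorm}. The map $p\mapsto(p-1/2)^\kappa$ sends $\Sigma+1/2$ conformally onto the right half-plane, and the images $\zeta$ of these zeros satisfy $\sum\zeta/(1+\zeta^2)=\infty$. Blaschke's theorem gives $\Phi_c\equiv0$.

Now fix $p\in[1,\infty)$, and let $\sigma$ be the image of $\mu-\lambda$ under $\log\|\cdot\|_p$. We have shown that $\int e^{2cu}e^{-u^2}\dd\sigma(u)=0$ for all real $c$. This integral is entire in $c$, so $\sigma=0$. By \eqref{eq:limit} we get $[1,\infty)\subseteq S$, and $\infty\in S$ because $S$ is closed.
\end{proof}

We turn to sufficiency. Until the end of Claim \ref{claim:h}, fix a set $S$ satisfying \eqref{eq:muntz} and a real number $q\in[1,\infty)\setminus S$, and put $S':=(S\setminus\{\infty\})\cup\{q\}$. The variable $z$ ranges over the strip $|\Re z|<d+1$. A small parameter $\eta>0$ will be chosen last. Implied constants may depend on all the other fixed data, but not on $z$, and not on $\eta$ unless this is indicated.

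For $0<u<1/\eta$ we define a function $\chi_u$ on $(0,\infty)^{d-1}$, together with a kernel $k$ and a normalizing factor $n$. If $d=2$, let $\chi(t):=4\max(t,0)e^{-2t}$ and
$$
\chi_u(t):=\chi(t-u-1/\eta),\qquad k(\zeta):=e^{-\zeta},\qquad n(p):=\tfrac14(p+2)^2e^{p/\eta}.
$$
If $d\ge3$, let $\chi$ be a smooth probability density with compact support in $(0,1)^{d-1}$, put $b:=2\kappa+2$, and let
$$
\chi_u(t):=\frac{u^A}{(\eta u^b)^{d-1}}\,\chi\Bigl(\frac{t-(u,\ldots,u)}{\eta u^b}\Bigr),\qquad k(\zeta):=\frac{(d-1)\zeta^A}{e^\zeta+d-1},\qquad n(p):=p^A.
$$
Here $A\ge bd$ is chosen so that the Mellin transform $\tilde k(s):=\int_0^\infty k(u)u^{s-1}\dd u$ has no zero on the line $\Re s=1/2$. This is possible because $\tilde k$ has countably many zeros and a change of $A$ translates them.

For $g\in L^2:=L^2(0,\infty)$, define
$$
\gamma[g](t):=\int_0^{1/\eta}g(u)\,D\chi_u(t)\dd u,\qquad\text{where }D:=\frac{\partial}{\partial t_1}+\cdots+\frac{\partial}{\partial t_{d-1}}.
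$$
If $d=2$, then $\chi'(t)\ll e^{-t}$. If $d\ge3$, then $D\chi_u\ll\eta^{-d}u^{A-bd}$, and the supports of the $\chi_u$ lie in one bounded set. In both cases
\begin{equation}\label{eq:gamma}
\gamma[g](t)\ll_\eta\|g\|_{L^2}\,e^{-(t_1+\cdots+t_{d-1})}\qquad\text{and}\qquad\int\gamma[g](t)\dd t=0.
\end{equation}
Since $D\varphi_p=-W/(1+W)$, integration by parts gives
\begin{equation}\label{eq:split}
n(p)\int\gamma[g](t)\,e^{z\varphi_p(t)}\dd t=z\left(Tg(p)+R_zg(p)\right)\qquad(p\in\Sigma),
\end{equation}
where
$$
Tg(p):=\int_0^\infty k(pu)g(u)\dd u,\qquad R_zg(p):=\int_0^\infty R_z(p,u)g(u)\dd u,
$$
and
$$
R_z(p,u):=\begin{cases}
\displaystyle n(p)\int\chi_u(t)\frac{W}{1+W}\,e^{z\varphi_p(t)}\dd t-k(pu)&\text{if }u<1/\eta,\\[2mm]
-k(pu)&\text{if }u\ge1/\eta.
\end{cases}
$$
Both $Tg$ and $R_zg$ are holomorphic on $\Sigma$.

Let $H^2$ be the space of holomorphic functions $G$ on $\Sigma$ such that $\int_0^\infty|G(ue^{i\omega})|^2\dd u$ is bounded for $|\omega|<\theta$. It is a Hilbert space under the $L^2$ norm of the boundary values on $\partial\Sigma$, and evaluation at each point of $\Sigma$ is continuous.

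\begin{claim}\label{claim:T}
\emph{\textup{(}Inverting the main term.\textup{)}}
The map $T:L^2\to H^2$ is an isomorphism.
\end{claim}
\begin{proof}
We use the Paley--Wiener theorem for a strip \cite[Chapter I]{PW} in the variable $\log p$. It states that $G\in L^2$ extends to an element of $H^2$ if and only if
$$
\int_\RR|\tilde G(1/2+i\xi)|^2e^{2\theta|\xi|}\dd\xi<\infty,
$$
and that this integral is then comparable to $\|G\|_{H^2}^2$. On the line $\Re s=1/2$ we have $\widetilde{Tg}(s)=\tilde k(s)\tilde g(1-s)$. By Plancherel's theorem, it suffices to prove
\begin{equation}\label{eq:symbol}
|\tilde k(1/2+i\xi)|\asymp e^{-\theta|\xi|}\qquad(\xi\in\RR).
\end{equation}

For $d=2$, $\tilde k$ is the gamma function, and $|\tilde k(1/2+i\xi)|^2=\pi/\cosh(\pi\xi)$. For $d\ge3$, let $\zeta_0:=\log(d-1)+\pi i$. Rotate the ray of integration to an angle $\theta'$ with $\theta<\theta'<\arg(\zeta_0+2\pi i)$. The only pole of $k$ which is crossed is $\zeta_0$. It is simple, with residue $-\zeta_0^A$. Thus
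$$
|\tilde k(1/2+i\xi)|=2\pi|\zeta_0|^{A-1/2}e^{-\theta\xi}+O(e^{-\theta'\xi})\qquad(\xi\ge0).
$$
Negative $\xi$ are handled by conjugation. Since $\tilde k$ has no zero on the line, \eqref{eq:symbol} follows.
\end{proof}

We shall replace the remainder $R_zg$ by an element of $H^2$ with the same values on $S'$, using Hermite's interpolation formula. Fix an integer $r>2\kappa+2$ and put $\varepsilon:=1/(4rd)$. By \eqref{eq:phi}, there is $P_0>1$ with $P_0^{-\kappa}<\theta/2$ such that $|\varphi_p(t)|\le\varepsilon$ whenever $|p|\ge P_0$ and $\delta(p)\ge|p|^{-\kappa}$. Next, $\varphi_p(t)$ is real for real $p$, and its derivative in $p$ is bounded on compact subsets of $\Sigma$, uniformly in $t$. So there is $\beta\in(0,\theta/2)$ such that $|\Im\varphi_p(t)|\le\varepsilon$ whenever $1/2\le|p|\le P_0$ and $|\arg p|\le\beta$.

Let $\Omega_0:=\{p:|p|>1/2,\ |\arg p|<\beta\}$ and
$$
\Omega:=\begin{cases}\Omega_0&\text{if }d=2,\\
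\Omega_0\cup\{p\in\Sigma:\ |p|>P_0,\ \delta(p)>|p|^{-\kappa}\}&\text{if }d\ge3.\end{cases}
$$
Then $S'\subseteq\Omega$, and for $w\in\overline\Omega$ we have
\begin{equation}\label{eq:Omega}
\varphi_w(t)\ll|w|^{-3/4},\qquad e^{z\varphi_w(t)}\ll e^{\varepsilon|z|},\qquad e^{z\varphi_w(t)}-1\ll|z|e^{\varepsilon|z|}|\varphi_w(t)|.
\end{equation}
Let $\Gamma$ be the positively oriented boundary of $\Omega$, and let $\Gamma_j$, for $j\ge0$, be the part of $\Gamma$ where $2^{j-1}\le|w|<2^j$.

By \eqref{eq:muntz}, the Blaschke product
$$
\Pi(p):=\prod_{s\in S'}\frac{s^\kappa-p^\kappa}{s^\kappa+p^\kappa}
$$
converges on $\Sigma$. It satisfies $|\Pi|\le1$, its zero set is $S'$, and its zeros are simple. Every $w\in\Gamma$ has $|\arg w|\ge\beta$ or $|w|=1/2$, so $|s^\kappa-w^\kappa|\gg s^\kappa$ for $s\in S'$. Therefore
\begin{equation}\label{eq:blaschke}
|\Pi(w)|^{-2}=\prod_{s\in S'}\left(1+\frac{4s^\kappa\Re(w^\kappa)}{|s^\kappa-w^\kappa|^2}\right)\le\exp\left(C\Re(w^\kappa)\right)\qquad(w\in\Gamma).
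\end{equation}
If $d\ge3$, then $\Re(w^\kappa)=|w|^\kappa\sin(\kappa|w|^{-\kappa})\le\kappa$ on the two unbounded arcs of $\Gamma$. In this case $|\Pi|\gg1$ on all of $\Gamma$.

For $w\in\Gamma$, the function
$$
E_w(p):=\frac{1-\Pi(p)/\Pi(w)}{2\pi i\,(w-p)}
$$
has a removable singularity at $p=w$ and belongs to $H^2$. Define operators on $L^2$ by
$$
K_{z,j}\,g:=T^{-1}\int_{\Gamma_j}R_zg(w)\,E_w\dd w\qquad\text{and}\qquad K_z:=\sum_{j\ge0}K_{z,j}.
$$

\begin{claim}\label{claim:K}
\emph{\textup{(}Interpolating the remainder.\textup{)}}
Let $\eta$ be sufficiently small, and write $\Lambda:=(\eta+|z|)e^{\varepsilon|z|}$. Then $z\mapsto K_z$ is holomorphic with values in $\mathcal S_r$, and $\|K_z\|_{\mathcal S_r}\ll\Lambda$. Moreover,
\begin{equation}\label{eq:interpolation}
TK_zg(s)=R_zg(s)\qquad\text{for all }g\in L^2\text{ and }s\in S'.
\end{equation}
\end{claim}
\begin{proof}
Suppose first that $d=2$, and let $w\in\overline\Omega$. Then $\Re w\ge|w|/\sqrt2\gg1$. On the support of $\chi_u$ we have $|W|\le e^{-(u+1/\eta)\Re w}\le1/2$, hence $\varphi_w\ll|W|$. By \eqref{eq:Omega},
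$$
\frac{W}{1+W}\,e^{z\varphi_w(t)}=e^{-wt}+O\left((1+|z|)e^{\varepsilon|z|}e^{-2(u+1/\eta)\Re w}\right).
$$
The factor $n$ satisfies $n(w)\int\chi_u(t)e^{-wt}\dd t=k(wu)$. Taking into account also the range $u\ge1/\eta$, we get
\begin{equation}\label{eq:R2}
\|R_z(w,\cdot)\|_{L^2}\ll(1+|z|)e^{\varepsilon|z|}\,|w|^2e^{-(\Re w)/\eta}.
\end{equation}
For $w\in\Gamma$, \eqref{eq:blaschke} gives $\|E_w\|_{H^2}\ll e^{C\Re w}$. Each $K_{z,j}$ is an integral of operators of rank one, so
$$
\sum_j\|K_{z,j}\|_{\mathcal S_r}\ll(1+|z|)e^{\varepsilon|z|}\int_\Gamma|w|^2e^{(C-1/\eta)\Re w}\,|\mathrm{d}w|\ll\Lambda.
$$

Suppose now that $d\ge3$, and let $w\in\overline\Omega$. Then $\Re w\ge|w|\cos\theta$ with $\cos\theta>0$, and $\delta(w)\gg|w|^{-\kappa}$. Put $W_0:=(d-1)e^{-wu}$, so that $k(wu)=(wu)^AW_0/(1+W_0)$. On the support of $\chi_u$ we have $W-W_0\ll\eta|w|u^be^{-u\Re w}$. Claim \ref{claim:sector} and the choice $b=2\kappa+2$ give
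\begin{equation}\label{eq:WW}
\frac{W}{1+W}-\frac{W_0}{1+W_0}\ll\eta|w|^{2\kappa+1}u^be^{-u\Re w}=\frac{\eta}{|w|}\,|wu|^be^{-u\Re w}.
\end{equation}
With $\zeta_0$ as in Claim \ref{claim:T}, define
$$
M(\zeta):=e^{-|\zeta|(\cos\theta)/2}\left(1+\frac1{|\zeta-\zeta_0|}+\frac1{|\zeta-\overline{\zeta_0}|}\right).
$$
On $\Sigma$, both $|\zeta|^{A+b}e^{-\Re\zeta}$ and $(1+|\zeta|)|k(\zeta)|$ are $O(M(\zeta))$. It follows that
\begin{equation}\label{eq:R3}
R_z(w,u)\ll\Lambda\,|w|^{-3/4}M(wu)\qquad(u>0).
\end{equation}
For $u<1/\eta$ this uses \eqref{eq:Omega}, \eqref{eq:WW}, and $\int\chi_u=u^A$. For $u\ge1/\eta$ it uses $1\le\eta|wu|/|w|$. The ray through $w$ stays at distance $\gg\delta(w)$ from $\zeta_0$ and $\overline{\zeta_0}$. Hence
\begin{equation}\label{eq:Mint}
\int_0^\infty M(wu)\dd u\ll\frac{\log(2+|w|)}{|w|}\qquad\text{and}\qquad\int_0^\infty M(wu)^2\dd u\ll\frac1{|w|\delta(w)}.
\end{equation}

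Fix $j$ and write $P:=2^j$. The curve $\Gamma_j$ meets each disc in length $O(\text{radius})$, and its distance from $\partial\Sigma$ is $\gg P^{1-\kappa}$. A dyadic decomposition according to $|w-p|$ gives
\begin{equation}\label{eq:curve}
\int_{\Gamma_j}\frac{|\mathrm{d}w|}{|w-p|}\ll j+1\qquad(p\in\partial\Sigma).
\end{equation}
We deduce that $\int_{\Gamma_j}M(wu)\,|\mathrm{d}w|\ll(j+1)P$ for every $u>0$. Indeed, $M(wu)\ll1$ unless $u\asymp1/P$, and in that case \eqref{eq:curve} applies with $p=\zeta_0/u$ and $p=\overline{\zeta_0}/u$. By \eqref{eq:R3}, \eqref{eq:Mint}, and Schur's test, the operator $R_z:L^2\to L^2(\Gamma_j)$ has norm $O(\Lambda(j+1)P^{-3/4})$. By \eqref{eq:Mint} again, its Hilbert--Schmidt norm is $O(\Lambda P^{\kappa/2-3/4})$.

Next, consider the map $f\mapsto\int_{\Gamma_j}f(w)E_w\dd w$ from $L^2(\Gamma_j)$ to $H^2$. Its kernel is $O(1/|w-p|)$ for $p\in\partial\Sigma$. The part with $|p|\le2P$ has norm $O(j+1)$, by Schur's test, \eqref{eq:curve}, and the analogous bound for the integral over $p$. The part with $|p|>2P$ has Hilbert--Schmidt norm $O(1)$. Composing these operators, we obtain
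$$
\|K_{z,j}\|\ll\Lambda P^{-1/2}\qquad\text{and}\qquad\|K_{z,j}\|_{\mathcal S_2}\ll\Lambda P^{\kappa/2}.
$$
Thus $\|K_{z,j}\|_{\mathcal S_r}^r\le\|K_{z,j}\|^{r-2}\|K_{z,j}\|_{\mathcal S_2}^2\ll\Lambda^rP^{\kappa+1-r/2}$. The exponent of $P$ is negative, so again $\sum_j\|K_{z,j}\|_{\mathcal S_r}\ll\Lambda$.

In both cases the kernels are holomorphic in $z$ and the estimates are locally uniform, so $K_z$ is holomorphic. Finally, let $s\in S'$. Since $\Pi(s)=0$, we have
$$
TK_zg(s)=\sum_{j\ge0}\frac1{2\pi i}\int_{\Gamma_j}\frac{R_zg(w)}{w-s}\dd w.
$$
By \eqref{eq:R2}, or by \eqref{eq:R3} and \eqref{eq:Mint}, we have $R_zg(w)\ll_{z,g}|w|^{-5/4}\delta(w)^{-1/2}$ on $\overline\Omega$. The function $\delta^{-1/2}$ is integrable in the angle. So the integral of $R_zg(w)/(w-s)$ over the arc $\Omega\cap\{|w|=2^j\}$ tends to $0$, and Cauchy's formula gives \eqref{eq:interpolation}.
\end{proof}

\begin{claim}\label{claim:h}
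\emph{\textup{(}Separating one exponent.\textup{)}}
There is an admissible function which is missed by $\|\cdot\|_p$ for all $p\in S$, but not by $\|\cdot\|_q$.
\end{claim}
\begin{proof}
We need the following properties of the regularized determinant $\det_r(I+K)$; see \cite[Section XI.9]{DS} and \cite{Simon}. It is a holomorphic function of $K\in\mathcal S_r$, it is nonzero exactly when $I+K$ is invertible, and in that case
\begin{equation}\label{eq:carleman}
\left\|{\det}_r(I+K)\,(I+K)^{-1}\right\|\le\exp\left(C_r(1+\|K\|_{\mathcal S_r}^r)\right).
\end{equation}

Using Claim \ref{claim:K}, fix $\eta$ so small that $\|K_0\|<1$. Then $F(z):=\det_r(I+K_z)$ is holomorphic and $F(0)\neq0$. The function $G(p):=\Pi(p)/(p-q)$ belongs to $H^2$, vanishes on $S\setminus\{\infty\}$, and does not vanish at $q$. Put
$$
g_z:=F(z)\,(I+K_z)^{-1}T^{-1}G.
$$
By \eqref{eq:carleman}, the singularities of $g_z$ at the zeros of $F$ are removable. Since $\Lambda^r\ll e^{2r\varepsilon|z|}$, we also have
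\begin{equation}\label{eq:gz}
\|g_z\|_{L^2}\ll\exp\left(Ce^{|z|/(2d)}\right).
\end{equation}
Let $J(p,z):=\int\gamma[g_z](t)e^{z\varphi_p(t)}\dd t$. Then $J(\infty,z)=0$ by \eqref{eq:gamma}. For $s\in S'$, \eqref{eq:split} and \eqref{eq:interpolation} give
$$
n(s)J(s,z)=z\,T(I+K_z)g_z(s)=zF(z)G(s).
$$
So $J(p,\cdot)$ vanishes identically for $p\in S\cup\{\infty\}$, whereas $J(q,\cdot)$ does not vanish identically on $i\RR$.

It remains to transform back from $z$. The function $m(z):=\exp(-\cos(z/d))$ has no zeros, and $|m(z)|\le\exp(-e^{|\Im z|/d}/4)$ for $|\Re z|\le d$. Define
$$
\sigma(v,t):=\frac1{2\pi i}\int_{\Re z=0}m(z)\,\gamma[g_z](t)\,e^{-zv}\dd z.
$$
By \eqref{eq:gamma} and \eqref{eq:gz}, we may move the contour to $\Re z=\pm d$. This yields
$$
\sigma(v,t)\ll_\eta e^{-d|v|-(t_1+\cdots+t_{d-1})}.
$$
The injective map $(v,t)\mapsto y=e^v(1,e^{-t_1},\ldots,e^{-t_{d-1}})$ has Jacobian $e^{dv-(t_1+\cdots+t_{d-1})}$ in absolute value. It therefore carries $\sigma(v,t)\dd v\dd t$ to a complex measure with a density $h_0(y)\ll_\eta\min(1,|y|^{-2d})$. By \eqref{eq:lognorm} and Fourier inversion,
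$$
\int\|y\|_p^z\,h_0(y)\dd y=m(z)J(p,z)\qquad(z\in i\RR,\ 1\le p\le\infty).
$$
In view of \eqref{eq:miss}, the function $h_0(y)+h_0(-y)$ is missed by $\|\cdot\|_p$ for $p\in S\cup\{\infty\}$, and not by $\|\cdot\|_q$. In particular, its integral is $0$. Either its real part or its imaginary part is the required function.
\end{proof}

We can now finish the proof of Theorem \ref{thm:lp}. The conditions are necessary by Claim \ref{claim:necessity}. The set $[1,\infty]$ is obtained from Theorem \ref{thm:realization} with all $h_m=0$.

Let $S$ be closed and satisfy \eqref{eq:muntz}. For each $q\in[1,\infty]\setminus S$ there is an admissible $h^{(q)}$ which is missed by $\|\cdot\|_p$ for all $p\in S$, but not by $\|\cdot\|_q$. For finite $q$ this is Claim \ref{claim:h}. If $q=\infty$, then $S$ is bounded, hence finite, and we apply Claim \ref{claim:separate} to the exponents in $S\cup\{1\}$. Here (b) fails, because for $z\neq0$ the function $\|\cdot\|_p^z$ is smooth on $(0,\infty)^d$ exactly when $p<\infty$.

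By \eqref{eq:miss} and dominated convergence, the set of $p\in[1,\infty]$ for which $\|\cdot\|_p$ does not miss $h^{(q)}$ is open. Countably many of these sets cover $[1,\infty]\setminus S$. Theorem \ref{thm:realization}, applied to the corresponding functions, gives a sequence $x$ with $S(x)=S$.\qed

\section{Proof of Theorem \ref{thm:realization}}\label{sec:realization}

The sequence is random and consists of blocks with two kinds of points. Points placed independently in the cells of a dyadic grid have too few close pairs; this is why jittered sampling can fail to be Poissonian, cf. \cite[Proposition 3.2]{FGW}. Couples of points with a prescribed random displacement have too many. We balance the two effects so that only a rescaled copy of $h_m$ is left in the $m$-th block. To pass from expectations to almost sure limits, we use a variance bound, the Borel--Cantelli lemma along the squares, and monotonicity, as in \cite[Section 3]{ALLM}.

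After multiplying the functions by positive constants and repeating them, we may assume that each occurs infinitely often in the list, and that $|h_m(y)|\le c_0(1+|y|)^{-2d}$ for a small constant $c_0=c_0(d)>0$. Put $\ell_m:=2^{m^2}$ and $\psi(y):=\prod_{i\le d}\max(1-|y_i|,0)$. Define even functions on $\TT^d$ by
$$
H_m(y):=\ell_m^{2d}\sum_{a\in\ZZ^d}h_m(\ell_m(y+a)),\qquad U_m(y):=\sum_{k=0}^{m^2}2^{2dk}\sum_{a\in\ZZ^d}\psi(2^k(y+a)).
$$
Their integrals are $0$ and $G_m:=\sum_{k=0}^{m^2}2^{dk}$, respectively. For $|y|\le1/2$ we have
\begin{equation}\label{eq:Hm}
H_m(y)=\ell_m^{2d}h_m(\ell_my)+O(c_0)\ll c_0\min(\ell_m,1/|y|)^{2d}.
\end{equation}
The largest $k\le m^2$ with $2^k|y|\le1/2$ contributes $\gg\min(\ell_m,1/|y|)^{2d}$ to $U_m(y)$. Hence $(U_m+H_m)/G_m$ is a probability density, provided that $c_0$ is small enough.

The $m$-th block is made of the following \emph{units}:
\begin{enumerate}[label={\rm (\roman*)}]
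\item for each $k=0,\ldots,m^2$ and each dyadic cube of side $2^{-k}$ in $[0,1)^d$, two units, each of which is a single uniformly distributed point of that cube;
\item $G_m$ couples $(Y,Y+V)$, where $Y$ is uniform on $\TT^d$ and $V$ has density $(U_m+H_m)/G_m$.
\end{enumerate}
The block has $4G_m$ points. Let $\tau_m:=4(G_1+\cdots+G_m)$ and $\tau_0:=0$. Give each point of the $m$-th block an arrival time, uniformly distributed in $(\tau_{m-1},\tau_m)$. All these random choices are independent. Let $X=(X_n)$ list the points in order of arrival.

For $\tau\ge1$, let $n(\tau)$ be the number of points which have arrived by time $\tau$. Let $Z(\tau,E)$ be the number of ordered pairs of different such points whose difference lies in $E\subseteq\TT^d$. Write $w_m=w_m(\tau)$ for the probability that a given point of the $m$-th block has arrived, so that $\sum_m4G_mw_m=\tau$. Below, a \emph{ball} is the closed unit ball of any norm, and $\tau$ is large in terms of the ball.

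\begin{claim}\label{claim:mean}
\emph{\textup{(}The mean number of close pairs.\textup{)}}
The measure $\EE[Z(\tau,\cdot)]$ has density $O(\tau^2)$. For every ball $B$,
$$
\frac1\tau\,\EE[Z(\tau,\tau^{-1/d}B)]=\lambda(B)+e(\tau,B)+O_B(1/\tau),
$$
where
$$
e(\tau,B):=\frac2\tau\sum_mw_m^2\ell_m^d\int_{\ell_m\tau^{-1/d}B}h_m(y)\dd y.
$$
\end{claim}
\begin{proof}
Let $\iota_u$ be the intensity measure of the arrived points of a unit $u$, and let $\check\iota_u$ be its reflection. The cubes of each generation partition the torus, so $\sum_u\iota_u=\tau\lambda$. By independence, the pairs taken from different units contribute
$$
\tau^2\lambda-\sum_u\iota_u*\check\iota_u.
$$
For a single point of the $m$-th block in a cube of side $2^{-k}$, the density of $\iota_u*\check\iota_u$ is the periodization of $w_m^22^{dk}\psi(2^ky)$. These densities add up to $2w_m^2U_m$. For a couple, the density is the constant $4w_m^2$. Lastly, the pairs inside the couples of the $m$-th block contribute the density $2w_m^2(U_m+H_m)$.

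The terms involving $U_m$ cancel, and $\EE[Z(\tau,\cdot)]$ has density
$$
\tau^2+\sum_mw_m^2(2H_m-4G_m).
$$
By \eqref{eq:Hm}, for $|y|\le1/2$ this equals $\tau^2+2\sum_mw_m^2\ell_m^{2d}h_m(\ell_my)+O(\tau)$. Both assertions follow, since $\sum_mw_m\ell_m^d\le\tau$.
\end{proof}

\begin{claim}\label{claim:variance}
\emph{\textup{(}Fluctuations.\textup{)}}
We have $\mathrm{Var}[n(\tau)]\le\tau$ and $\mathrm{Var}[Z(\tau,\tau^{-1/d}B)]\ll_B\tau$ for every ball $B$.
\end{claim}
\begin{proof}
The variable $n(\tau)$ has mean $\tau$ and is a sum of independent indicators, which gives the first bound.

The variable $Z:=Z(\tau,\tau^{-1/d}B)$ is a function of finitely many independent units, each taken with its arrival times. Let $Z_u$ be the same count with the unit $u$ deleted. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives $\mathrm{Var}[Z]\le\sum_u\EE[(Z-Z_u)^2]$. Moreover,
$$
0\le Z-Z_u\le2\sum_y(1+M_u(y)),
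$$
where $y$ runs over the at most two arrived points of $u$, and $M_u(y)$ counts the arrived points of the other units in $y+\tau^{-1/d}B$. Given $u$, this count is a sum of independent variables with values in $\{0,1,2\}$, and its mean is at most $\lambda(B)$. So its second moment is $O_B(1)$. Therefore $\EE[(Z-Z_u)^2]\ll_B\iota_u(\TT^d)$, and these masses add up to $\tau$.
\end{proof}

\begin{claim}\label{claim:as}
\emph{\textup{(}All norms at once.\textup{)}}
Almost surely, $n(j^2)\sim j^2$ and, for every ball $B$,
\begin{equation}\label{eq:as}
j^{-2}Z(j^2,N^{-1/d}B)=\lambda(B)+e(j^2,B)+o(1)\qquad\text{as }j\to\infty\text{ and }N/j^2\to1.
\end{equation}
\end{claim}
\begin{proof}
Apply Claim \ref{claim:variance}, Chebyshev's inequality, and the Borel--Cantelli lemma. Almost surely, $n(j^2)\sim j^2$, and $Z(j^2,j^{-2/d}B')$ differs from its mean by $o(j^2)$ for each of the countably many balls $B'$ which are polytopes with rational vertices.

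Given a ball $B$ and $\varepsilon>0$, choose such polytopes with $B^-\subseteq\operatorname{int}B$, $B\subseteq\operatorname{int}B^+$, and $\lambda(B^+\setminus B^-)<\varepsilon$. Eventually
$$
j^{-2/d}B^-\subseteq N^{-1/d}B\subseteq j^{-2/d}B^+.
$$
By the density bound in Claim \ref{claim:mean}, the means of $Z(j^2,j^{-2/d}B^\pm)$ differ from the mean of $Z(j^2,j^{-2/d}B)$ by $O(\varepsilon j^2)$. As $\varepsilon$ is arbitrary, \eqref{eq:as} follows from the formula in Claim \ref{claim:mean}.
\end{proof}

Fix an outcome for which Claim \ref{claim:as} holds and the arrival times are distinct. Let $\nu$ be a norm and $B:=sB_\nu$ with $s>0$.

Suppose that $\nu$ misses every $h_m$, so that $e(\tau,B)=0$ for all $\tau$. For large $N$, choose $j$ with $n(j^2)\le N<n((j+1)^2)$. Then $N\sim j^2$ and
$$
Z(j^2,N^{-1/d}B)\le N\mu_{X,N}(B)\le Z((j+1)^2,N^{-1/d}B).
$$
By \eqref{eq:as}, $\mu_{X,N}(B)\to\lambda(B)$. Hence $X$ has $\nu$-PPC.

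Suppose instead that $\nu$ does not miss some function $h$ in the list. Put $c:=4/(1-2^{-d})$, and choose $s$ so that $\int_{c^{-1/d}B}h\neq0$. Let $m\to\infty$ through the indices with $h_m=h$, and take $j:=\lfloor\sqrt{\tau_m}\rfloor$ and $N:=n(j^2)$. Then $j^2\sim\tau_m\sim c\,\ell_m^d$ and $w_m(j^2)\to1$. The later blocks have not started at time $j^2$, and the earlier ones contribute $O(\tau_{m-1}/\tau_m)=o(1)$ to $e(j^2,B)$. So \eqref{eq:as} gives
$$
\mu_{X,N}(B)\longrightarrow\lambda(B)+\frac2c\int_{c^{-1/d}B}h(y)\dd y\neq\lambda(B)
$$
along these $N$. Thus $X$ does not have $\nu$-PPC, and Theorem \ref{thm:realization} is proved.\qed

\begin{thebibliography}{99}

\bibitem{ALLM}
C.~Aistleitner, T.~Lachmann, P.~Leonetti, and P.~Minelli, \emph{On the number of gaps of sequences with Poissonian pair correlations}, arXiv:1908.06292.

\bibitem{BDM1}
T.~Bera, M.~K. Das, and A.~Mukhopadhyay, \emph{On higher dimensional Poissonian pair correlation}, arXiv:2207.02584.

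\bibitem{BDM2}
T.~Bera, M.~K. Das, and A.~Mukhopadhyay, \emph{Poissonian pair correlation for higher dimensional real sequences}, arXiv:2310.09541.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, Oxford, 2013.

\bibitem{DS}
N.~Dunford and J.~T. Schwartz, \emph{Linear operators. Part II: Spectral theory}, Interscience, New York, 1963.

\bibitem{FGW}
J.~Fiedler, M.~Gnewuch, and C.~Wei{\ss}, \emph{Poissonian pair correlations for dependent random variables}, arXiv:2411.19600.

\bibitem{Folland}
G.~B. Folland, \emph{A course in abstract harmonic analysis}, CRC Press, Boca Raton, 1995.

\bibitem{GUWW}
M.~Gnewuch, M.~Ullrich, C.~Wei{\ss}, and M.~Wnuk, \emph{Multi-dimensional dependent random variables and Poissonian pair correlation}, arXiv:2612.30216.

\bibitem{HZweak}
M.~Hauke and A.~Zafeiropoulos, \emph{Weak Poissonian correlations}, arXiv:2112.11813.

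\bibitem{HZinhom}
M.~Hauke and A.~Zafeiropoulos, \emph{On inhomogeneous Poissonian pair correlations}, arXiv:2404.16542.

\bibitem{HKLSU}
A.~Hinrichs, L.~Kaltenb\"ock, G.~Larcher, W.~Stockinger, and M.~Ullrich, \emph{On a multi-dimensional Poissonian pair correlation concept and uniform distribution}, Monatsh. Math. \textbf{190} (2019), 333--352.

\bibitem{Marklof}
J.~Marklof, \emph{Pair correlation and equidistribution on manifolds}, Monatsh. Math. \textbf{191} (2020), 279--294.

\bibitem{PW}
R.~E. A.~C. Paley and N.~Wiener, \emph{Fourier transforms in the complex domain}, Amer. Math. Soc. Colloq. Publ., vol.~19, 1934.

\bibitem{Rudin}
W.~Rudin, \emph{Real and complex analysis}, third ed., McGraw-Hill, New York, 1987.

\bibitem{RS}
Z.~Rudnick and P.~Sarnak, \emph{The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. \textbf{194} (1998), 61--70.

\bibitem{Simon}
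B.~Simon, \emph{Notes on infinite determinants of Hilbert space operators}, Adv. Math. \textbf{24} (1977), 244--273.

\bibitem{Steinerberger}
S.~Steinerberger, \emph{Poissonian pair correlation in higher dimensions}, J. Number Theory \textbf{208} (2020), 47--58.

\end{thebibliography}
\end{document}
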